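\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb R\mathbb P}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\ii}{\mathrm i}
\newcommand{\G}{\Gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Resolution of orbifolds with a closed $G_2$-structure}
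\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We resolve every orbifold with a closed $G_2$-structure whose isotropy set is compact and whose isotropy groups are conjugate into $\SU(3)$. The strata may meet, and nothing is assumed about their topology. In particular, the quotient of a compact manifold with a closed $G_2$-structure by any finite cyclic group has a closed $G_2$ resolution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Finite quotients are a rich source of geometric structures defined by a closed form, provided that one can remove the singularities and keep the structure. For symplectic forms, the resolution of isolated singularities \cite{CFM} is the tool behind the non-formal simply connected $8$-manifold of \cite{FM}. Mu\~noz and Rojo \cite{MR} resolved symplectic orbifolds whose isotropy set is a disjoint union of submanifolds with constant isotropy. They replace each normal fibre by an equivariant algebraic resolution, and then build a closed form on the resulting bundle. Dimension $4$ is treated in \cite{Ch,MMR}.

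The same programme has been pursued in dimension $7$ for closed $G_2$-structures, where resolution goes back to Joyce's compact manifolds with holonomy $G_2$ \cite{J}. Joyce and Karigiannis \cite{JK} resolved the quotient of a torsion-free $G_2$-manifold by an involution, assuming that the fixed $3$-manifold $L$ has a nowhere vanishing harmonic $1$-form. Fern\'andez, Fino, Kovalev and Mu\~noz \cite{FFKM} resolved a closed $G_2$-orbifold that is singular along tori. Mart\'in-Merch\'an \cite{MM1} resolved all quotients by an involution for which $L$ has a nowhere vanishing closed $1$-form; see also \cite{MM2}. By Tischler's theorem, this means that $L$ fibres over the circle. Families of more general Kleinian singularities are studied in \cite{Ba,Maj}, starting from suitable period data on $L$.

These hypotheses reflect an obstruction that is absent in \cite{MR}. A symplectic form has a constant period on an exceptional curve of the fibre. For a closed $G_2$-form, the period is a closed $1$-form on $L$, and the exceptional curve collapses where this form vanishes. So the method stops at the simplest strata, such as $S^3$ or $\RP^3$.

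In this paper we show that no hypothesis on $L$ is needed. We also allow all finite subgroups of $\SU(3)$ as isotropy groups, so that strata may meet.

The idea is to let the period be multivalued. We prove that every $L$ carries a closed $1$-form, defined up to the Weyl group and branched along a link, on which no root vanishes. The essential point is that a local maximum or minimum, and not just a saddle, can be traded for a link. Such a form determines a family of deformed and resolved Kleinian singularities over $L$. The fibres over the link have a node, but the total space is smooth. We put a closed $G_2$-form on it with small coassociative fibres. Along the circles where strata meet we use the crepant resolution of \cite{BKR}, which prescribes boundary values for the period. Further branching makes these boundary values attainable.

Our theorem reads as follows.

\begin{theorem}\label{thm:main}
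Let $(X,\varphi)$ be a connected $7$-dimensional orbifold with a closed $G_2$-structure and compact isotropy set $\Sigma$. Suppose that the isotropy group of every point fixes a non-zero tangent vector, that is, it is conjugate to a subgroup of $\SU(3)$. Then for every neighbourhood $U$ of $\Sigma$ there exist a smooth manifold $\tilde X$, a closed $G_2$-structure $\tilde\varphi$ on it, and a proper continuous map $b:\tilde X\to X$ such that:
\begin{enumerate}
\item $b$ is a diffeomorphism over $X-\Sigma$, and $b^*\varphi=\tilde\varphi$ over $X-U$.
\item The fibres of $b$ are connected and simply connected, and $b$ induces an isomorphism from $\pi_1(\tilde X)$ to the fundamental group of the underlying space of $X$.
\end{enumerate}
\end{theorem}

Every element of $G_2$ fixes a non-zero vector. Hence the theorem covers all closed $G_2$-orbifolds with compact homogeneous isotropy in the sense of \cite{MR}. A group of odd order acting on $\RR^7$ also fixes a non-zero vector, so we get the following.

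\begin{corollary}\label{cor:main}
Let a finite group act effectively on a compact connected manifold $M$, preserving a closed $G_2$-structure. If every stabilizer is cyclic or of odd order, then the quotient has a closed $G_2$ resolution. In particular, the $1$-form in \cite[Theorem 1]{MM1} is not needed.
\end{corollary}

The theorem does not cover points whose isotropy group fixes no vector, such as the origin of the irreducible quotient $\RR^7/\ZZ_2^3$. We make no claim about torsion-free structures.

Several ideas come from earlier work. Coassociative fibrations with nodal fibres over a link, and the construction of a closed $G_2$-form from its restriction to the fibres, are due to Donaldson \cite{D}, following Kovalev. Their use for resolving orbifolds is suggested in \cite{JK}, and the description of the periods by a Weyl group cover appears in \cite{Ba}. Replacing a saddle by a branch circle is known for harmonic forms, by work of Donaldson and Yan; see \cite{Y}, and \cite{CH} for the existence of $\ZZ/2$-harmonic forms on $3$-manifolds. What we add is the removal of all zeros, for any root system and with boundary conditions (Proposition \ref{prop:period}), and the resolution built from it.

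The last section gives examples that the earlier resolution theorems do not reach.

\section{Closed $G_2$-orbifolds}\label{sec:orb}

We follow \cite[Section 2]{MR} for orbifolds, which are always effective. Let $\omega_0,\Omega_0$ be the standard K\"ahler form and holomorphic volume form of $\CC^3$, and let $\omega,\Omega$ be those of $\CC^2$. On $\RR\x\CC^3=\RR\x\CC\x\CC^2$, with coordinates $(t,z)=(t,w,n)$, put
\begin{equation}\label{eqn:phi0}
\begin{aligned}
\varphi_0&=dt\wedge\omega_0+\Re\Omega_0\\
&=\tfrac{\ii}{2}\,dt\wedge dw\wedge d\bar w+dt\wedge\omega+\Re(dw\wedge\Omega).
\end{aligned}
\end{equation}
A \emph{$G_2$-form} is an element of the $\GL(7,\RR)$-orbit of $\varphi_0$. This orbit is open, and each $G_2$-form determines a metric. A \emph{closed $G_2$-structure} is a closed $3$-form that is a $G_2$-form at every point. We write $dd^c=\frac{\ii}{2}\bd\bar\bd$.

Let $V$ be a $7$-dimensional vector space and $F\subset V$ a $4$-dimensional subspace, with $T=V/F$ oriented. A $3$-form $\psi$ with $\psi|_F=0$ has a \emph{leading part}
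$$
\psi^\flat\in T^*\otimes\Lambda^2F^*,\qquad \psi^\flat(u)=\iota_u\psi|_F .
$$
We call $\tau\in T^*\otimes\Lambda^2F^*$ \emph{positive} if $\tau=dt\otimes\omega+\Re(dw\otimes\Omega)$ for some linear coordinates on $F$ and some oriented coordinates $(t,\Re w,\Im w)$ on $T$. Consider the open set of those $\tau$ that inject $T$ onto a subspace on which the wedge product is definite. The positive elements are a union of components of this set. Since taming forms make up a convex set, it follows that
\begin{equation}\label{eqn:tame}
dt\otimes\kappa+\Re(dw\otimes\Omega')
\end{equation}
is positive whenever $\kappa$ tames a complex structure on $F$ and $\Omega'\neq0$ has type $(2,0)$.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item If $\kappa$ is a positive $(1,1)$-form on $\CC^3$, then $dt\wedge\kappa+\Re\Omega_0$ is a $G_2$-form.
\item Let $\vol$ be an oriented volume form on $T$. If $\psi^\flat$ is positive, then $K\vol+\psi$ is a $G_2$-form for all large $K$, uniformly in compact families.
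\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a change of coordinates in $\operatorname{SL}(3,\CC)$ makes $\kappa$ a multiple of $\omega_0$, and then we rescale $t$.

For (2), choose a splitting $V=T\oplus F$. Pull back by the map that multiplies $T$ by $K^{-1/3}$ and $F$ by $K^{1/6}$. We get $\vol+\psi^\flat+O(K^{-1/2})$. After another such rescaling, $\vol+\psi^\flat$ is \eqref{eqn:phi0}.
\end{proof}

From now on $(X,\varphi)$ is as in Theorem \ref{thm:main}. A non-trivial isotropy group $H<\SU(3)$ acts on $\RR\x\CC^3$, and its fixed subspace in $\CC^3$ is either zero or a complex line. Accordingly, $\Sigma=\Sigma_1\cup\Sigma_3$.

At a point of $\Sigma_3$ the isotropy group lies in $\SU(2)$ and acts freely on $\CC^2-\{0\}$. So $\Sigma_3$ is a $3$-manifold, open in $\Sigma$, and oriented by $\vol=\varphi|_{\Sigma_3}$. The set $\Sigma_1$ is a finite union of circles. Near $\Sigma_1$, the set $\Sigma_3$ is the image of the sets $\RR\x(\ell-\{0\})$. Here $\ell$ runs over the finitely many complex lines whose pointwise stabilizer $\G_\ell<H$ is non-trivial.

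\section{Tubular neighbourhood of the isotropy set}\label{sec:tub}

\begin{proposition}\label{prop:circle}
After changing $\varphi$ in an arbitrarily small neighbourhood of $\Sigma_1$, each circle of $\Sigma_1$ has a neighbourhood isomorphic to a neighbourhood of $\{z=0\}$ in
\begin{equation}\label{eqn:circle}
\big(\RR\x\CC^3/H\big)\big/\,\big((t,z)\sim(t+l,gz)\big),
\end{equation}
with the form $\varphi_0$. Here $l>0$, and $g\in\SU(3)$ normalizes $H$.
\end{proposition}

\begin{proof}
Parametrize the circle by arc length. Its normal orbifold bundle has an $\SU(3)$-structure. Trivialize it by parallel transport for a compatible connection, with holonomy $g$. The exponential map gives coordinates \eqref{eqn:circle} in which $\varphi=\varphi_0$ at the points of the circle.

The radial homotopy formula gives $\varphi-\varphi_0=d\beta$, with $|\beta|=O(|z|^2)$. Let $\chi$ be a cut-off function equal to $1$ near $0$. Then $\varphi-d(\chi(|z|/\delta)\beta)$ equals $\varphi_0$ near the circle and differs from $\varphi$ by $O(\delta)$. So it is a closed $G_2$-structure for small $\delta$.
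\end{proof}

Fix a small $\rho>0$, and remove the tubes $\{|z|<\rho\}$ from $\Sigma_3$. What remains is a compact $3$-manifold whose boundary is a union of tori. Let $L$ be one of its components, and $\G<\SU(2)$ its isotropy group. Let $\pi:N\to L$ be the normal orbifold bundle, with fibre $S=\CC^2/\G$.

Invariance under $\G$ shows that along $L$ we have $\varphi=\vol+\varpi$, where $\varpi$ is a positive section of $T^*L\otimes\Lambda^2N^*$. Near $\bd L$ we have the flat coordinates $(t,w,n)$, with $w\in\ell$. Choose a connection on $N$ which is the flat one there. Let $e_i$ be a local frame of $TL$, with dual frame $e^i$, and let $r\bd_r$ be the Euler field of $N$. Put
\begin{equation}\label{eqn:psi0}
\eta=-\tfrac12\sum e^i\wedge\iota_{r\bd_r}\varpi(e_i),\qquad \psi_0=d\eta,
\end{equation}
where vertical forms are extended by means of the connection. Both $\eta$ and $\psi_0$ vanish on the fibres and are homogeneous of degree $2$ under dilations. Also $\psi_0^\flat=\varpi$.

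\begin{proposition}\label{prop:tube}
After changing $\varphi$ in an arbitrarily small neighbourhood of $L$, but not near $\bd L$, the form $\varphi$ equals $\pi^*\vol+\psi_0$ on a neighbourhood of the zero section of $N$.
\end{proposition}

\begin{proof}
Identify a neighbourhood of the zero section with a subset of $X$ by the exponential map. The two closed forms agree at the points of $L$. By \eqref{eqn:phi0}, they agree identically over a neighbourhood of $\bd L$. So the radial primitive of their difference is $O(|n|^2)$ and vanishes over that neighbourhood. Cut it off as before.
\end{proof}

\section{Resolution along the circles}\label{sec:circles}

Let $H<\SU(3)$ be finite, and let $N_H$ be its normalizer in $\SU(3)$. The $H$-Hilbert scheme $p:Y\to\CC^3/H$ is a projective crepant resolution \cite{BKR}. The group $N_H$ and the dilations act on $Y$, and $\Omega_0$ extends to a nowhere vanishing holomorphic form on $Y$. Near $\ell-\{0\}$, the resolution is locally $\ell\x\tilde S_\ell$, where $\tilde S_\ell$ is the minimal resolution of $\ell^\perp/\G_\ell$.

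\begin{proposition}\label{prop:kahler}
There is an $N_H$-invariant K\"ahler form $\kappa_Y$ on $Y$ with the following description outside a compact set. On the tube $\{|n|\le1\}$ around each line $\ell$, it equals $\frac{\ii}{2}dw\wedge d\bar w+\kappa_\ell$, where $\kappa_\ell$ is a K\"ahler form on $\tilde S_\ell$ equal to $\omega$ on $\{|n|\geq1\}$. Outside these tubes it equals $\omega_0$.
\end{proposition}

\begin{proof}
We call a function on an analytic space strictly plurisubharmonic if, in local embeddings, it is the restriction of a smooth strictly plurisubharmonic function. Regularized maxima of such functions have the same property.

Let $f_\ell$ be the sum of the squared moduli of an orthonormal basis of the $\G_\ell$-invariant polynomials on $\ell^\perp$ of degrees $1,\dots,d$. For $d$ large, it is strictly plurisubharmonic on $\ell^\perp/\G_\ell$. Define $f_H$ on $\CC^3/H$ in the same way.

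For small $\epsilon>0$, let $\Psi_\ell$ be the regularized maximum of $\frac14+\epsilon f_\ell$ and $|n|^2$ on $\{|n|\le 1\}$, extended by $|n|^2$. Choose $R$ so that the tubes are disjoint on $\{|z|\ge R\}$. On that set put $\Psi=|w|^2+\Psi_\ell$ in the tubes and $\Psi=|z|^2$ elsewhere. Then $|z|^2\le\Psi\le|z|^2+1$. On $\{R\le|z|\le R+2\}$, replace $\Psi$ by its regularized maximum with $R^2+2+\epsilon f_H$, and use the latter function on $\{|z|\le R\}$. For small $\epsilon$, this gives an invariant strictly plurisubharmonic function $\Psi$ on $\CC^3/H$. The form $dd^c(\Psi\circ p)$ is semipositive on $Y$, with kernel $\ker dp$.

As $\CC^3/H$ is $\mathbb Q$-factorial, there is an $N_H$-invariant exceptional divisor $E$ such that $-E$ is $p$-ample. Locally over $\CC^3/H$, the bundle $\mathcal O(-E)$ has Hermitian metrics whose curvature is positive on $\ker dp$. This property survives averaging, and also patching by cut-off functions of $\Psi$ or $\Psi_\ell$. So there is an invariant metric with this property which, outside a compact set, is pulled back from $\tilde S_\ell$ on each tube and trivial off the tubes.

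Let $\theta$ be its curvature form. Then $\kappa_Y=dd^c(\Psi\circ p)+\epsilon'\theta$ is K\"ahler for small $\epsilon'>0$. Indeed, this has to be checked only on a compact subset of $Y$ and on compact subsets of the $\tilde S_\ell$.
\end{proof}

Let $\kappa_s$ be $s^2$ times the push-forward of $\kappa_Y$ by the dilation of ratio $s$. By Lemma \ref{lem:linear},
\begin{equation}\label{eqn:phis}
\varphi_s=dt\wedge\kappa_s+\Re\Omega_0
\end{equation}
is a closed $G_2$-structure on the mapping torus of $g:Y\to Y$. This mapping torus resolves \eqref{eqn:circle}, and $\varphi_s=\varphi_0$ outside an $O(s)$-neighbourhood of the isotropy set.

For small $s$, consider the part lying over a collar of $\bd L$, and rescale the coordinate $n$ by $s$. Then
\begin{equation}\label{eqn:psibd}
\varphi_s=\pi^*\vol+s^2\psi_\bd,\qquad \psi_\bd=dt\wedge\kappa_\ell+\Re(dw\wedge\Omega).
\end{equation}
We must extend this over the rest of $L$.

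\section{Period forms}\label{sec:period}

Let $\tilde S$ be the minimal resolution of $S=\CC^2/\G$, and put $\hh=H^2(\tilde S,\RR)$. The classes $\alpha\in H_2(\tilde S,\ZZ)$ of square $-2$ form a root system of type $ADE$, and the effective ones are the positive roots. We view roots as linear forms on $\hh$. The Weyl group $W$ is generated by the reflections $s_\alpha(a)=a-\alpha(a)\alpha^\vee$, where $\alpha(\alpha^\vee)=2$. Let $G$ be the normalizer of $\G$ in $\UU(2)$, divided by $\G$. It acts on $\hh$ by automorphisms of the Dynkin diagram.

For a unit vector $u\in T_xL$, the form $\varpi(u)$ identifies $N_x$ with $S$, uniquely up to $G$. This gives a flat bundle with fibre $\hh$ over the sphere bundle of $L$. Since spheres are simply connected, it descends to a flat bundle $\hh_L$ over $L$. Near $\bd L$, the class $h=[\kappa_\ell]$ is a parallel section of $\hh_L$ on which no root vanishes.

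\begin{definition}\label{def:period}
A \emph{period form} consists of a link $\Lambda$ in the interior of $L$, and a closed $\hh_L$-valued $1$-form $\zeta$ on $L-\Lambda$, defined locally up to the action of $W$. Its local representatives are called \emph{branches}. We require:
\begin{enumerate}
\item[(P1)] For every root $\alpha$ and every branch, $\alpha(\zeta)$ has no zeros.
\item[(P2)] Each component of $\Lambda$ has a tubular neighbourhood with oriented coordinates $(t,w)\in S^1\x D^2$, and a root $\alpha$ that is parallel over it, such that
$$
\zeta=\zeta'+d\Re(w^{3/2})\,\alpha^\vee .
$$
Here $\zeta'$ is a smooth closed form on $S^1\x D^2$ with values in $\ker\alpha$.
\item[(P3)] In these coordinates, for every root $\beta\neq\pm\alpha$, the restriction of $\beta(\zeta')$ to each disc $\{t\}\x D^2$ is non-zero at $w=0$.
\end{enumerate}
\end{definition}

The following lemma is what removes the zeros.

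\begin{lemma}\label{lem:zeros}
Let $Q$ be a non-degenerate quadratic form on $\RR^3$, of any index. There exist a link $\Lambda_0\subset\RR^3$ and a nowhere vanishing closed $1$-form $\vartheta$ on $\RR^3-\Lambda_0$, defined locally up to sign, with the following properties. Outside a ball, $\vartheta=\pm dQ$. Near each component of $\Lambda_0$, we have $\vartheta=\pm d\Re(w^{3/2})$ in suitable coordinates $(t,w)\in S^1\x D^2$.
\end{lemma}

\begin{proof}
First let $Q$ be indefinite. Up to sign and a linear change, $Q=x_1^2+x_2^2-x_3^2=\Re(y^2)$, where $y=(x_1^2+x_2^2)^{1/2}+\ii x_3$. For small $\delta>0$, take
$$
\vartheta=\pm\Re\big(2\sqrt{y^2-\delta^2}\,dy\big),\qquad \Lambda_0=\{y=\delta\}.
$$
Near the $x_3$-axis, a local primitive is $2\Im\int_0^y\sqrt{\delta^2-y^2}\,dy$. This is real analytic and even in $\Re y$, so it is smooth on $\RR^3$. The form $\vartheta$ has no zeros off $\Lambda_0$. Near $\Lambda_0$, it equals $\pm d\Re(w^{3/2})$ for a holomorphic function $w$ of $y$ with a simple zero. On $\{1\le|y|\le2\}$ we have $\vartheta=\pm d(Q+e)$, where $e$ is single-valued and $C^1$-small. We cut off $e$ there.

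Now let $Q=|x|^2$. Take a standard torus in $\RR^3$, together with a meridian disc of the solid torus that it bounds. Call $C$ the boundary of the disc. The complement of the disc in the open solid torus is a ball. Remove a small disc from the torus and another from the meridian disc, both away from $C$. Join the two holes by a thin tube running inside that ball.

The result is a compact set $P$ such that $\RR^3-P$ is connected and $P-C$ is a smooth surface. Three sheets of $P$ meet along $C$, and they are not permuted as we go around $C$. After an isotopy, there are coordinates $(t,w)\in S^1\x D^2$ near $C$ in which $P=\{\Re(w^{3/2})=0\}$.

Patch $|\Re(w^{3/2})|$ near $C$ with the distance to $P$ elsewhere, by a partition of unity. This gives a function $f\ge0$ near $P$ that vanishes exactly on $P$. Near each point of $P-C$, it is the absolute value of a smooth defining function of $P$. So $\pm df$ extends across $P-C$ as a closed form defined up to sign. It has no zeros on $P_0-C$, where $P_0=\{f\le\epsilon\}$ and $\epsilon$ is small.

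The set $P_0-P$ is a product $\bd P_0\x(0,\epsilon]$. Hence the complement of the interior of $P_0$ in a large ball is a connected cobordism from $\bd P_0$ to a sphere. On it, $f$ extends to a Morse function which equals $|x|^2$ near the sphere and has no critical points of index $0$ or $3$ \cite[Theorem 8.1]{Mi}. Each of its critical points is a saddle. We remove them, in Morse coordinates, by small copies of the first model.
\end{proof}

\begin{proposition}\label{prop:period}
There is a period form on $L$ that equals $h\,dt$ near $\bd L$.
\end{proposition}

\begin{proof}
\emph{Step 1: the boundary values.} We construct a multivalued closed form that satisfies (P2), equals $h\,dt$ near $\bd L$, and vanishes outside a collar of $\bd L$. If $L$ is closed, take the zero form.

We need a closed $1$-form $\vartheta_1$ on the plane minus two points close to the origin, defined up to sign. It should equal $\pm d\arg y$ outside a small disc, and $\pm d\Re(w^{3/2})$ near each of the two points. To get it, start with $\pm d\Im\log\big(y+\sqrt{y^2-\delta^2}\big)$ and modify the local primitives by cut-off functions. This is possible near $y=\pm\delta$, since there both primitives change sign around the branch point.

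Each torus of $\bd L$ fibres over a circle by means of $t$, with connected fibres. So its collar is a circle bundle over an annulus $A$. Let $\sigma$ be the monodromy of $\hh_L$ along the fibre; it fixes $h$. The space $\hh^\sigma$ is spanned by sums $\sum_{\beta\in O}\beta^\vee$, where $O$ is a $\sigma$-orbit of mutually orthogonal roots. Indeed, the orbits of simple roots have this property, except for the middle pair in $A_{2m}$, which we replace by its sum.

Choose a disc $D\subset A$, and a closed $1$-form on $A-D$ equal to $dt$ near the outer boundary and to $0$ near the inner one. Multiply it by $h$. Its period around $D$ lies in $\hh^\sigma$. So we can extend it to a closed form outside disjoint discs $D_O\subset D$, so that near $\bd D_O$ it equals
\begin{equation}\label{eqn:residue}
c_O\sum_{\beta\in O}\beta^\vee\,d\arg y,\qquad c_O\neq0.
\end{equation}
Here $y$ identifies $D_O$ with the unit disc.

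It remains to extend the form over $D_O\x S^1$. Pass to the cover $D_O\x\RR$, with coordinates $(y,s)$. Write $O=\{\beta_j\}_{j\in\ZZ_k}$, numbered so that the translation $s\mapsto s+1$ takes $\beta_j$ to $\beta_{j+1}$. Put $y_j(s)=\frac12e^{2\pi\ii(s-j)/k}$, and consider
$$
c_O\sum_j\beta_j^\vee\;(y-y_j(s))^*\vartheta_1 .
$$
Since the $\beta_j$ are orthogonal, changing the sign of the $j$-th term is the reflection $s_{\beta_j}$. So this form is well defined up to $W$, and it descends to $D_O\x S^1$. It satisfies (P2), after rescaling $w$ and, if necessary, reversing $t$. Near $\bd D_O\x S^1$, it differs from \eqref{eqn:residue} by the differential of $c_O\sum\beta_j^\vee\arg(1-y_j/y)$, which we cut off.

\emph{Step 2: general position.} Near $\Lambda$, add to $\zeta'$ the differential of a small section of $\ker\alpha$. A root $\beta\ne\pm\alpha$ is non-zero on $\ker\alpha$. Thus the failure of (P3) is a condition of codimension $2$ along a curve, and we can arrange (P3). Then (P1) holds near $\Lambda$, and it already holds near $\bd L$.

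On the rest of $L$, add small exact forms supported in balls, using one branch on each ball. By transversality, we can arrange that each $\alpha(\zeta)$ has only finitely many zeros, all non-degenerate, and that no root other than $\pm\alpha$ vanishes at them.

\emph{Step 3: the zeros.} Near such a zero, write $\zeta=\zeta'+\frac12\,dQ\,\alpha^\vee$ in Morse coordinates, with $\zeta'$ taking values in $\ker\alpha$. Replace $dQ$ by $\lambda^2$ times the pull-back of the form $\vartheta$ of Lemma \ref{lem:zeros} under $x\mapsto x/\lambda$. A change of sign of $\vartheta$ is the reflection $s_\alpha$, so the result is defined up to $W$.

The change is supported in a ball of radius $O(\lambda)$ and has size $O(\lambda)$. So for small $\lambda$, the other roots still do not vanish there. Now (P1) and (P2) hold. We obtain (P3) along the new circles as in Step 2, by a perturbation small enough to preserve (P1).
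\end{proof}

\section{Resolution of the normal bundle}\label{sec:family}

We collect the facts that we need on deformations of $S$. For $c\in\hh_\CC$, let $\Phi_c$ be the set of roots that vanish on $c$.

\begin{theorem}\label{thm:klein}
The singularity $S$ has a semiuniversal deformation $\cX\to B=\hh_\CC/W$, whose total space is an affine space. It has a simultaneous minimal resolution $\cY\to\hh_\CC$, which is a trivial $C^\infty$ bundle with fibre $\tilde S$. The form $\Omega$ extends to a holomorphic symplectic form on the fibres of $\cY$. Moreover:
\begin{enumerate}
\item The class of $\Omega$ on $\cY_c$ is $c$. The singularities of $\cX_{[c]}$ have root system $\Phi_c$, and the exceptional curves of $\cY_c$ are positive roots of $\Phi_c$.
\item The action of $\RR_+\x G$ on $S$ extends to $\cX$ and $\cY$, with $\RR_+$ acting on $\cX$ with positive weights. The element $(\lambda,g)$ multiplies $\Omega$ by $\lambda^2\det g$.
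\item Suppose that $\gamma\in W$ takes the positive roots of $\Phi_c$ to positive roots. Then the identity of $\cX$ lifts to an isomorphism from a neighbourhood of $\cY_c$ to a neighbourhood of $\cY_{\gamma c}$, which acts on $H^2$ by $\gamma$.
\item Suppose that $\Phi_{c_0}=\{\pm\alpha\}$. Then $\alpha(c)^2$ and the projection $c'$ of $c$ to $\ker\alpha$ are coordinates on $B$ near $[c_0]$. Near the node of $\cX_{[c_0]}$ there are holomorphic coordinates $(z,c')$ on $\cX$, with $z\in\CC^3$, such that
$$
\alpha(c)^2=9q(z),\qquad dq\wedge\Omega=\Omega_0\quad\text{on }\{c'=\text{const}\}.
$$
Here $q$ is a fixed non-degenerate quadratic form.
\end{enumerate}
\end{theorem}

\begin{proof}
The families and (1) are due to Brieskorn and Grothendieck; see \cite{Sl,KM}, and \cite{Ya,N1,N2} for the periods. They are the universal graded Poisson deformations of $S$ and $\tilde S$ \cite{N1,N2,Lo}. So the normalizer of $\G$ in $\SU(2)$ acts on them, and scalars act through the grading. This gives (2).

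In (3), we are comparing two small projective resolutions of $\cX\x_B\hh_\CC$. By (1), the birational map between them acts on $H^2$ by $\gamma$. By hypothesis, it takes a relatively ample class to a class that is relatively ample near $\gamma c$. So it is an isomorphism there.

For (4), the family is versal at the node. So on each threefold $\{c'=\text{const}\}$, the function $f=\alpha(c)^2$ has a non-degenerate critical point, and $df\wedge\Omega$ is a holomorphic volume form. The isochore Morse lemma with parameters \cite{V,Ga} gives coordinates in which this form is $\Omega_0$ and $f=F(\sum z_j^2,c')$. The period of $\Omega$ on the vanishing sphere over $\sum z_j^2=u$ is then a universal constant times $u^{1/2}/F_u$. By (1), it is also $\pm F^{1/2}$. Integrating, $F$ is a universal constant times $u$. It remains to rescale $z$.
\end{proof}

Fix a period form $(\Lambda,\zeta)$ given by Proposition \ref{prop:period}. Choose a metric on $L$ that equals $dt^2+|dw|^2$ near $\Lambda\cup\bd L$. Choose also a unit vector field $v$ equal to $\bd_t$ there. Such a field exists because $\bd_t$ is tangent to the boundary tori of the exterior of $\Lambda$, and this exterior has Euler characteristic zero.

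Let $A$ be the positive self-adjoint isometry from this metric to the one induced by $\varphi$, and put $\varpi'=\varpi\circ A$. Note that $A$ is the identity near $\bd L$. Consider the oriented orthonormal coframes $(e^1,e^2,e^3)$ with $e^1$ dual to $v$, together with identifications $N_x\cong S$, such that
$$
\varpi'=e^1\otimes\omega+\Re(\varepsilon\otimes\Omega),\qquad\varepsilon=e^2+\ii e^3 .
$$
They form a principal $G$-bundle over $L$. In such a frame, write a branch of the period form as
\begin{equation}\label{eqn:ac}
\zeta=e^1\otimes a+\Re(\varepsilon\otimes c),\qquad a\in\hh,\quad c\in\hh_\CC .
\end{equation}
Under a change of frame, $c$ transforms as the class of $\Omega$. So $[c]$ is a section of the associated bundle with fibre $B$, and we may form the family of surfaces $\cX_{[c(x)]}$. We now resolve its fibres over $L-\Lambda$.

Call a branch \emph{adapted} at $x\notin\Lambda$ if $\alpha(a(x))>0$ for all positive roots $\alpha\in\Phi_{c(x)}$. By (P1), any branch with $a(x)$ in the closed fundamental chamber is adapted at $x$. It stays adapted at nearby points. Near $x$, we take the pull-back of $\cY$ by the map $c$ of an adapted branch. Two adapted branches differ by an element of $W$ as in Theorem \ref{thm:klein}(3), so these local families glue together.

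Near $\Lambda$, take $e^1=dt$ and $\varepsilon=dw$. By (P2),
\begin{equation}\label{eqn:nearlink}
\alpha(a)=0,\qquad\alpha(c)^2=9w,
\end{equation}
and $a$ and $c'$ are smooth functions of $(t,w)$. So $[c]$ extends smoothly over $\Lambda$. By (P3), on a thin tube around $\Lambda$ we have $\Phi_c=\{\pm\alpha\}$ at the points of $\Lambda$ and $\Phi_c=\emptyset$ elsewhere. Over this tube we take the pull-back of $\cX$.

We have obtained a family $\pi:Z\to L$ of complex surfaces. The fibres over $L-\Lambda$ are smooth, and those over $\Lambda$ have one node. Let $\tilde\Lambda\subset Z$ be the set of nodes. Near $\bd L$ we have $c=0$ and $a=h$, so there $Z$ is the bundle with fibre $\tilde S$ of Section \ref{sec:circles}.

\begin{lemma}\label{lem:node}
The space $Z$ is a smooth manifold. Each component of $\tilde\Lambda$ has a neighbourhood with coordinates $(t,z)\in S^1\x\CC^3$, holomorphic on the fibres, in which $\pi(t,z)=(t,q(z))$ and $dw\wedge\Omega=\Omega_0$.
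\end{lemma}

\begin{proof}
Over an arc of $\Lambda$, this follows from \eqref{eqn:nearlink} and Theorem \ref{thm:klein}(4). Two such charts differ by $z\mapsto\phi_{\pi(t,z)}(z)$. Here $\phi_x$ is a smooth family of germs of biholomorphisms of $(\CC^3,0)$ that preserve $q$ and $\Omega_0$.

The maps $z\mapsto\phi_x(sz)/s$, for $0\le s\le1$, preserve $q$ and $\Omega_0$ as well. They deform $\phi_x$ to its linear part, which lies in the connected group $\SO(3,\CC)$. So over a contractible overlap, we can interpolate in $t$ between $\phi_x$ and the identity. Thus the charts can be joined around the circle.
\end{proof}

Fix a small $\delta>0$. For $x$ close enough to $\Lambda$, the fibre $Z_x$ is transverse to the spheres $|z|=r$ with $\delta\le r\le3\delta$, and meets each of them in a copy of $\RP^3$. The manifolds $Z_x^\circ=Z_x-\{|z|<\delta\}$ form a smooth bundle. For $x\notin\Lambda$, the part removed is a tubular neighbourhood of the vanishing sphere. Both $\RP^3$ and $S^3/\G$ are rational homology spheres. Hence, with real coefficients,
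\begin{equation}\label{eqn:coh}
\begin{aligned}
H^1(Z_x)&=0, & H^2_c(Z_x)&=H^2(Z_x)=\hh &&(x\notin\Lambda),\\
H^1(Z_x^\circ)&=0, & H^2_c(Z^\circ_x)&=H^2(Z^\circ_x)=\ker\alpha .
\end{aligned}
\end{equation}
Here $H^2_c(Z_x^\circ)$ refers to compact support in the interior, and the identifications with $\hh$ use an adapted branch.

\section{Closed form on the resolution of the normal bundle}\label{sec:form}

We first construct the leading part of the form.

\begin{proposition}\label{prop:leading}
After replacing the ends of the fibres, we can identify the complement of a compact set in $Z$ with $\{|n|>R\}\subset N$, and find a positive fibrewise closed section $\tau$ of $\pi^*T^*L\otimes\Lambda^2(\ker d\pi)^*$ over $Z-\tilde\Lambda$, such that:
\begin{enumerate}
\item On the smooth fibres, the cohomology class of $\tau$ is $\zeta$.
\item $\tau=\varpi$ on $\{|n|>R\}$.
\item Near $\bd L$, the identification is the natural one and $\tau=\psi_\bd^\flat$.
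\item Near $\tilde\Lambda$, we have $\tau=\psi_\Lambda^\flat$ for the closed form
$$
\psi_\Lambda=dt\wedge dd^c_zu+\Re\Omega_0,
$$
where $u(t,z)$ is smooth and strictly plurisubharmonic in $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $|n|^2$ from $S$ to a $G$-invariant function $\varrho$ on $\cX$ that is homogeneous of degree $2$, and smooth and positive off the origin. Dilating by a small factor moves any compact set of parameters close to $0\in B$. So $\varrho$ is strictly plurisubharmonic on the fibres of $Z$ wherever it is large. Let $u_0=\log(1+|\cdot|^2)$ on the affine space $\cX$. This function is strictly plurisubharmonic, and it is $O(\log\varrho)$ at infinity.

\emph{Step 1.} We look for closed $2$-forms $\kappa_x$ on the fibres that tame the complex structure, have class $a(x)$, and equal $dd^c\varrho$ for large $\varrho$. These conditions are convex. So it is enough to meet them near each $x_0\in L$, and then to use a partition of unity on $L$. Near $\bd L$ we take $\kappa_\ell$.

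Let $x_0\notin\Lambda$, and use an adapted branch. The class $a(x_0)$ is positive on the exceptional curves of $Z_{x_0}$, so it is a K\"ahler class on a neighbourhood of their union. By \eqref{eqn:coh}, it has a compactly supported representative $\theta$ that is K\"ahler near those curves. The form $dd^cu_0$ is semipositive, and positive off the curves. So $\theta+C\,dd^cu_0$ is taming for large $C$.

Extend $\theta$ to compactly supported closed forms $\theta_x$ of class $a(x)$ on the nearby fibres. By openness, $\theta_x+C\,dd^cu_0$ is still taming. On a set $\{\varrho\ge R_1\}$ that misses the supports, replace $Cu_0$ by its regularized maximum with $\varrho-C'$, where $R_1$ and then $C'$ are large. This gives the required forms.

If $x_0\in\Lambda$, there are no exceptional curves. Since $\alpha(a)=0$, we can take $\theta_x$ supported in the interior of $Z_x^\circ$, and argue in the same way.

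In the partition of unity, we use only the last type of chart near $\Lambda$, and only $\kappa_\ell$ near $\bd L$. Put
$$
\tau=e^1\otimes\kappa+\Re(\varepsilon\otimes\Omega).
$$
This is positive by \eqref{eqn:tame}, and has class $\zeta$ by \eqref{eqn:ac}.

Near $\tilde\Lambda$, the form $\kappa$ is the fibrewise $dd^c$ of a smooth function $u(t,z)$. For each frozen value of the base point $x$, this function is a positive combination of copies of $u_0$, and so it is strictly plurisubharmonic in $z$. The dependence on $x=(t,q(z))$ does not affect the complex Hessian at $z=0$, because $q$ is holomorphic and $dq(0)=0$. Thus (4) holds.

\emph{Step 2.} Dilation by a small $\lambda>0$ takes the shell $\{\lambda^{-2}\le\varrho\le4\lambda^{-2}\}$ of $Z$ to the shell $\{1\le\varrho\le4\}$ of the family with parameter $[\lambda^2c]$. For $(\lambda,x)\in[0,\lambda_0]\x L$, the latter shells form a smooth fibre bundle. Trivialize it in the $\lambda$ direction, using the identity near $\bd L$. This identifies each of them with the corresponding shell of $N$.

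As $\lambda\to0$, the rescaled $\tau$ converges smoothly to $\varpi'$, and it equals $\varpi'$ near $\bd L$. Since $H^2(S^3/\G,\RR)=0$, the difference has a small fibrewise primitive, which vanishes near $\bd L$. Fix a small $\lambda$ and cut off this primitive. Then $\tau$ is still positive, and equals $\varpi'$ near the outer boundary of the shell. Replace the rest of each end by the cone in $N$.

Finally, the path $\varpi_s=\varpi\circ A^s$ of positive elements joins $\varpi'$ to $\varpi$. Further out on the cone, let $\tau$ be the fibrewise differential of $\frac12\iota_{r\bd_r}\varpi_{s(r)}$, where $s(r)$ goes from $1$ to $0$. This differs from $\varpi_{s(r)}$ by $O(|rs'(r)|)$, so it is positive if $s$ varies slowly as a function of $\log r$. Nothing changes near $\bd L$.
\end{proof}

The next result is a relative version of a construction in \cite[Section 2]{D}. It is here that we use that $\zeta$ is closed.

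\begin{proposition}\label{prop:closed}
There is a closed $3$-form $\psi$ on $Z$ that vanishes on the fibres and has leading part $\tau$. It equals $\psi_0$ outside a compact set, and $\psi_\bd$ near $\bd L$. Near $\tilde\Lambda$ it equals $\psi_\Lambda+\pi^*\mu$, for some $3$-form $\mu$ on $L$.
\end{proposition}

\begin{proof}
Let $\cF^k$ be the ideal of forms generated by $\pi^*\Omega^k(L)$; it is preserved by $d$. Away from $\tilde\Lambda$, a $3$-form vanishes on the fibres if and only if it lies in $\cF^1$. Its leading part is zero if and only if it lies in $\cF^2$.

\emph{Local solutions.} Over a collar of $\bd L$ we have $\psi_\bd$. Let $U\subset L$ be a small ball, with coordinates $x^i$.

If $U$ misses $\Lambda$, write $\pi^{-1}(U)=U\x F$. Put $\psi_1=d(\chi\eta)$, where $\eta$ is as in \eqref{eqn:psi0}, and $\chi$ is supported in the end and equals $1$ near infinity.

If $U$ is centred on $\Lambda$, write $\bigcup_{x\in U}Z_x^\circ=U\x F$, and add to $d(\chi\eta)$ an extension of $\psi_\Lambda$, constructed as follows. The shell $\{2\delta\le|z|\le3\delta\}$ over $U$ retracts onto a copy of $\RP^3$ in a fibre. So $\psi_\Lambda=d\eta'$ there. The restrictions of $\eta'$ to the fibres are closed, hence exact, and so we may assume that $\eta'\in\cF^1$. Cutting off $\eta'$ gives a closed form in $\cF^1$ that equals $\psi_\Lambda$ on $\{|z|\le2\delta\}$ and is supported in $\{|z|\le3\delta\}$.

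In both cases, $\tau-\psi_1^\flat=\sum dx^i\otimes\tau_i$, where the $\tau_i$ are closed forms with compact support in the interior of $F$. Consider the $1$-form $\sum dx^i\otimes[\tau_i]$, with values in $H^2_c(F)=H^2(F)$. It is closed on $U-\Lambda$, because $\zeta$ and $\psi_1$ are closed, and hence on $U$.

Let $\eta_k$ be compactly supported closed forms that represent a basis of $H^2_c(F)$. Then there are functions $f_k$ on $U$, and compactly supported $1$-forms $\beta_i$ on $F$ depending smoothly on $x$, such that
$$
\tau_i=\sum_k\frac{\bd f_k}{\bd x^i}\,\eta_k+d_F\beta_i .
$$
The form
$$
\psi_U=\psi_1+\sum df_k\wedge\eta_k-d\Big(\sum dx^i\wedge\beta_i\Big)
$$
is closed and has leading part $\tau$. It equals $\psi_0$ near infinity, and $\psi_\Lambda$ near the nodes.

\emph{Patching.} Let $D$ be the difference of two local solutions. It is closed, lies in $\cF^2$, and vanishes near infinity. Its coefficients modulo $\cF^3$ are closed $1$-forms on the fibres. By \eqref{eqn:coh}, they have unique primitives that vanish near infinity. So there is a unique section $\xi$ of $\pi^*\Lambda^2T^*L$ that vanishes near infinity and satisfies $D-d\xi\in\cF^3$. A closed form in $\cF^3$ is constant along the fibres. Hence $D=d\xi$.

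If both balls are centred on $\Lambda$, we apply this argument to the fibres $Z^\circ_x$. Near their connected inner boundary $D$ vanishes. So there $\xi$ is the pull-back of a closed form from $L$, and it extends as such over $\{|z|\le\delta\}$.

Now cover $L$ by sets $U_j$ as above. Take a partition of unity $\rho_j$ that involves only the collar near $\bd L$, and only balls centred on $\Lambda$ near $\Lambda$. Write $\psi_{U_j}-\psi_{U_i}=d\xi_{ji}$. By uniqueness, the $\xi_{ji}$ form a cocycle. Therefore the forms
$$
\psi=\psi_{U_i}+d\Big(\sum_j\rho_j\,\xi_{ji}\Big)
$$
agree on the overlaps. The added term lies in $\cF^2$. It vanishes near infinity and near $\bd L$, and it is pulled back from $L$ near $\tilde\Lambda$.
\end{proof}

\section{Gluing the $G_2$-form}\label{sec:glue}

Increase $R\geq1$ so that $\psi=\psi_0$ on $\{|n|\ge R\}$. For $R'\ge R$, let $Z_{R'}$ be the compact set $Z-\{|n|>R'\}$.

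\begin{proposition}\label{prop:positive}
For small $s>0$, the form $\pi^*\vol+s^2\psi$ is a closed $G_2$-structure on $Z_{3R}$.
\end{proposition}

\begin{proof}
Put $K=s^{-2}$. For large $K$, we have $K\vol+\mu=\frac{\ii}{2}m\,dt\wedge dw\wedge d\bar w$ near $\Lambda$, where $m$ is a positive function. So on a neighbourhood of $\tilde\Lambda$ that does not depend on $K$,
$$
K\pi^*\vol+\psi=dt\wedge\big(dd^c_zu+\tfrac{\ii}{2}m\,dq\wedge d\bar q\big)+\Re\Omega_0 .
$$
This is a $G_2$-form by Lemma \ref{lem:linear}(1). On the compact complement of that neighbourhood, $\pi$ is a submersion and $\psi^\flat$ is positive. There we apply Lemma \ref{lem:linear}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Propositions \ref{prop:circle} and \ref{prop:tube} inside $U$, and take $s$ small. Near each circle of $\Sigma_1$, replace \eqref{eqn:circle} by the mapping torus of $Y$, with the form \eqref{eqn:phis}.

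For each component $L$, remove the disc bundle $\{|n|\le2Rs\}$ over $L$. Glue in $Z_{3R}$ by the dilation $n\mapsto sn$. This dilation pulls back $\varphi=\pi^*\vol+\psi_0$ to $\pi^*\vol+s^2\psi_0$, which is the form of Proposition \ref{prop:positive} on $\{|n|\geq R\}$. Over the collar of $\bd L$, the two constructions coincide by \eqref{eqn:psibd}. We obtain a smooth manifold $\tilde X$ with a closed $G_2$-structure $\tilde\varphi$, which agrees with the original one outside $U$.

It remains to define $b$. Near $\Sigma_1$, it is the resolution map of $Y$. Choose a function $\lambda:L\to[0,1]$ that vanishes near $\bd L$, and equals $1$ outside a collar over which $Z$ is the bundle with fibre $\tilde S$. Choose a non-increasing function $\chi$, equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. On $Z_x$, let $b$ send a point of radius $r>\lambda(x)R$ to the point of $N_x$ on the same ray with radius $s\,(r-\lambda(x)R\chi(r))$. Let it send the rest of $Z_x$ to $x$. Then $b$ is proper and continuous, and satisfies (1).

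The fibres of $b$ are compact polyhedra. Over $\Sigma_3$, they are homotopy equivalent to $\tilde S$, or to $\tilde S$ with one sphere collapsed. Over $\Sigma_1$, they are homotopy equivalent to $Y$, which is simply connected \cite[Theorem 7.8]{Ko}. So all the fibres are connected and simply connected, and (2) follows from the Vietoris theorem of \cite{Sm}.
\end{proof}

\section{Examples}

\noindent\textbf{Example 1. Involutions.}
Let $X=M/\ZZ_2$, with $M$ compact and fixed locus $L$. The period form is a real closed $1$-form defined up to sign. Its branches define a double cover $\hat L\to L$, branched along $\Lambda$.

The fibre of $b$ is homotopy equivalent to $S^2$ over $L-\Lambda$, and is contractible elsewhere. So the only higher direct image of $\RR$ under $b$ is in degree $2$. It is the anti-invariant part of the direct image of $\RR$ from $\hat L$. Also, $b^*$ is injective on real cohomology, because $b$ has degree one and $X$ satisfies Poincar\'e duality. Thus the Leray spectral sequence degenerates, and
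\begin{equation}\label{eqn:betti}
b_k(\tilde X)=b_k(X)+b_{k-2}(\hat L)-b_{k-2}(L).
\end{equation}
If $L$ has a nowhere vanishing closed $1$-form, we may take $\Lambda=\emptyset$ and $\hat L=L\sqcup L$. This is the setting of \cite{MM1}.

\smallskip\noindent\textbf{Example 2. Real Calabi--Yau threefolds.}
Let $V$ be a Calabi--Yau threefold with an antiholomorphic involution $\iota$. Choose a K\"ahler form and a holomorphic volume form with $\iota^*\omega_V=-\omega_V$ and $\iota^*\Omega_V=\bar\Omega_V$. Then $dt\wedge\omega_V+\Re\Omega_V$ descends to
$$
X=(S^1\x V)/\big((t,p)\sim(-t,\iota p)\big).
$$
The isotropy set consists of two copies of the real locus of $V$. Theorem \ref{thm:main} resolves $X$, whatever that locus is.

For the Fermat quintic, the real locus is $\RP^3$. No finite cover of it has a nowhere vanishing closed $1$-form, so $\Lambda$ meets both components of $L$. The space $X$ is simply connected, with $b_2(X)=0$ and $b_3(X)=103$. By \eqref{eqn:betti}, we obtain a simply connected compact manifold with a closed $G_2$-structure, with $b_2=0$ and $b_3=103+b_1(\hat L)$.

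\smallskip\noindent\textbf{Example 3. Kleinian singularities along $S^3$.}
The Bryant--Salamon $G_2$-structure on $S^3\x\RR^4$ \cite{BS} is invariant under a copy of $\SU(2)$ that fixes the zero section and acts on the fibres in the standard way. For any non-trivial finite $\G<\SU(2)$, the quotient by $\G$ has isotropy $\G$ along $S^3$. Theorem \ref{thm:main} gives a simply connected smooth manifold with a complete closed $G_2$-structure. It agrees with the quotient outside an arbitrarily small neighbourhood of $S^3$.

\begin{thebibliography}{FFKM}

\bibitem[Ba]{Ba} R. Barbosa, \emph{Harmonic Higgs bundles and coassociative ALE fibrations}, arXiv:1910.10742.

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem[BS]{BS} R. Bryant, S. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. 58 (1989), 829--850.

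\bibitem[CFM]{CFM} G. Cavalcanti, M. Fern\'andez, V. Mu\~noz, \emph{Symplectic resolutions, Lefschetz property and formality}, Adv. Math. 218 (2008), 576--599.

\bibitem[CH]{CH} J. Chen, S. He, \emph{Examples of $\ZZ/2$-harmonic $1$-forms}, arXiv:2609.18915.

\bibitem[Ch]{Ch} W. Chen, \emph{Resolving symplectic orbifolds with applications to finite group actions}, arXiv:1708.09428.

\bibitem[D]{D} S. Donaldson, \emph{Adiabatic limits of co-associative Kovalev--Lefschetz fibrations}, arXiv:1603.08391.

\bibitem[FFKM]{FFKM} M. Fern\'andez, A. Fino, A. Kovalev, V. Mu\~noz, \emph{A compact $G_2$-calibrated manifold with first Betti number $b_1=1$}, arXiv:1808.07144.

\bibitem[FM]{FM} M. Fern\'andez, V. Mu\~noz, \emph{An $8$-dimensional nonformal, simply connected, symplectic manifold}, Ann. of Math. 167 (2008), 1045--1054.

\bibitem[Ga]{Ga} M. Garay, \emph{An isochore versal deformation theorem}, Topology 43 (2004), 1081--1088.

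\bibitem[J]{J} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem[JK]{JK} D. Joyce, S. Karigiannis, \emph{A new construction of compact torsion-free $G_2$-manifolds by gluing families of Eguchi--Hanson spaces}, J. Differential Geom. 117 (2021), 255--343.

\bibitem[KM]{KM} S. Katz, D. Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992), 449--530.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. 113 (1993), 177--215.

\bibitem[Lo]{Lo} I. Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. 28 (2022).

\bibitem[Maj]{Maj} V. Majewski, \emph{Spin(7)-orbifold resolutions}, arXiv:2509.16057.

\bibitem[MM1]{MM1} L. Mart\'in-Merch\'an, \emph{A compact non-formal closed $G_2$ manifold with $b_1=1$}, arXiv:2005.04924.

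\bibitem[MM2]{MM2} L. Mart\'in-Merch\'an, \emph{Closed $G_2$ structures on compact manifolds satisfying the known topological obstructions to holonomy $G_2$ metrics}, arXiv:2508.12658.

\bibitem[MMR]{MMR} L. Mart\'in-Merch\'an, J. Rojo, \emph{Resolution of $4$-dimensional symplectic orbifolds}, arXiv:2003.08191.

\bibitem[Mi]{Mi} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

\bibitem[MR]{MR} V. Mu\~noz, J.A. Rojo, \emph{Symplectic resolution of orbifolds with homogeneous isotropy}, arXiv:1805.01160.

\bibitem[N1]{N1} Y. Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. 156 (2011), 51--85.

\bibitem[N2]{N2} Y. Namikawa, \emph{Poisson deformations of affine symplectic varieties, II}, Kyoto J. Math. 50 (2010), 727--752.

\bibitem[Sl]{Sl} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

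\bibitem[Sm]{Sm} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.

\bibitem[V]{V} J. Vey, \emph{Sur le lemme de Morse}, Invent. Math. 40 (1977), 1--9.

\bibitem[Ya]{Ya} H. Yamada, \emph{Lie group theoretic construction of period mapping}, Math. Z. 220 (1995), 231--255.

\bibitem[Y]{Y} D. Yan, \emph{On nondegenerate $\ZZ_2$-harmonic $1$-forms with shrinking branching sets}, arXiv:2510.07678.

\end{thebibliography}

\end{document}
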